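\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\ldp}{\textsc{ldp}}
\newcommand{\crn}{\textsc{crn}}
\newcommand{\ode}{\textsc{ode}}
\newcommand{\Sp}{\mathcal S}
\newcommand{\R}{\mathcal R}
\newcommand{\PP}{\mathcal P}
\newcommand{\II}{\mathcal I}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\Lv}{\mathcal L_v}
\newcommand{\Rr}{\mathbb R}
\newcommand{\RR}{\mathbb R_+}
\newcommand{\Nn}{\mathbb N_0}
\newcommand{\Pb}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cin}[1]{c^{#1}_{\rm in}}
\newcommand{\cout}[1]{c^{#1}_{\rm out}}
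\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Large deviations for endotactic networks]{Large deviations for endotactic chemical reaction networks, with or without siphons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary mass action network with deterministic initial data, we identify the sample path rate function of the large volume limit and give a necessary and sufficient condition for the Large Deviation Principle (\ldp). We verify this condition for every endotactic network, in particular for every weakly reversible one, and show that it survives the addition of any reactions of order at most one. Siphons are allowed. For endotactic networks whose stoichiometric class avoids the siphon faces we also prove that the quasi-potential grows at least like $\rho\log\rho$ and that the process is confined for exponentially long times. This extends to asiphonic endotactic networks the Wentzell--Freidlin theory known for asiphonic strongly endotactic ones.
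\end{abstract}

\maketitle

\section{Introduction}

A Chemical Reaction Network (\crn) in a well stirred reactor of volume $v$ has two standard descriptions: a Markov jump process that counts molecules, and the polynomial \ode\ that this process follows as $v\to\infty$. Events that the \ode\ does not see, such as switching between attractors, typically have probability exponentially small in $v$, and a sample path \ldp\ computes the exponent. The classical theory \cite{SW95} does not provide one, for two reasons. Mass action rates vanish on the boundary of the orthant, and they grow faster than linearly at infinity.

Agazzi, Dembo and Eckmann \cite[Thm.~1.6]{ADE} proved the \ldp\ under one hypothesis for each difficulty: that every species can be produced from the empty state, and that the generator has an exponential Lyapunov function. They verified both for strongly endotactic networks without siphons; see \cite{ADE2,ACKN} for further work on this class. Other treatments of the boundary include \cite{SW05,DRW}, the work of Patterson and Renger \cite{PR} on random initial data, and that of Agazzi, Andreis, Patterson and Renger \cite{AAPR}, which allows deterministic data provided that suitable escape sequences exist. The last two papers need bounded rates, or exponential tightness from another source. To our knowledge, the \ldp\ has remained open for general weakly reversible networks.

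For such networks even the boundedness of solutions of the \ode\ was proved only recently, by OpenAI \cite{OAI} (see \cite{OAI2} for permanence), using piecewise affine Lyapunov functions. Cappelletti and Cuniberti \cite{CC} and Peng, Deng, Zou and Li \cite{PDZL} then adapted that construction to prove positive recurrence at fixed volume. These theorems concern weakly reversible networks and do not give estimates at speed $v$.

Here we remove the first hypothesis of \cite{ADE}, replace the second by a necessary and sufficient condition, and verify that condition for a class containing all endotactic networks. The verification relies on the approximation lemma of \cite{OAI}, which we extend to the closed orthant.

\subsection{The model and its sample path \ldp}

Let $\Sp=\{1,\dots,d\}$ be the set of species and $\R$ a finite set of reactions $r=\{\cin r\rightharpoonup\cout r\}$, with complexes $\cin r,\cout r\in\Nn^d$, reaction vectors $c^r=\cout r-\cin r$ and rate constants $k_r>0$. The species in the supports of $\cin r$ and $\cout r$ are the \emph{inputs} and \emph{outputs} of $r$. We write $\|\cdot\|$ for the $\ell_1$-norm, call $\|\cin r\|$ the \emph{order} of $r$, and fix $M\ge1$ bounding the norms of all complexes. The concentration process $X^v$ on $(v^{-1}\Nn)^d$ has generator
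\[
(\Lv f)(x)=v\sum_{r\in\R}\Lambda^{(v)}_r(x)\big(f(x+v^{-1}c^r)-f(x)\big),\qquad
\Lambda^{(v)}_r(x)=k_r\prod_{i=1}^d\prod_{0\le j<(\cin r)_i}\Big(x_i-\frac jv\Big).
\]
On this lattice $0\le\Lambda^{(v)}_r\le\lambda_r$, where $\lambda_r(x)=k_r\prod_ix_i^{(\cin r)_i}$, and $\lambda_r-\Lambda^{(v)}_r\to0$ uniformly on bounded sets. The limiting \ode\ is $\zeta'=\sum_r\lambda_r(\zeta)c^r$. Put
\[
\sigma_\rho=\inf\{t\ge0:\|X^v_t\|\ge\rho\},\qquad \sigma_\infty=\lim_{\rho\to\infty}\sigma_\rho .
\]
Even strongly endotactic networks may explode at fixed $v$ \cite{ACKN}, so any event concerning the path of $X^v$ on $[0,T]$ is understood to include $\sigma_\infty>T$. Paths are elements of the space $D_{0,T}$ of c\`adl\`ag maps $[0,T]\to\RR^d$, with the norm $\|z\|_T=\sup_{t\le T}\|z(t)\|$.

Let $h(q|\lambda)=\lambda-q+q\log(q/\lambda)$, with $h(0|\lambda)=\lambda$ and $h(q|0)=\infty$ for $q>0$. The Hamiltonian and the Lagrangian are
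\begin{align}
H(x,\theta)&=\sum_r\lambda_r(x)\big(e^{\ip\theta{c^r}}-1\big),\notag\\
L(x,\xi)&=\sup_{\theta\in\Rr^d}\big\{\ip\theta\xi-H(x,\theta)\big\}
=\inf\Big\{\sum_rh(q_r|\lambda_r(x)):q\in\RR^{\R},\ \sum_rq_rc^r=\xi\Big\}\label{e:L}
\end{align}
(see \cite[Thm.~5.26]{SW95} for the last identity). We write $H^{(v)}$ for $H$ with $\Lambda^{(v)}_r$ in place of $\lambda_r$. The usual action is $I_{x,T}(z)=\int_0^TL(z,z')\dd t$ if $z$ is absolutely continuous with $z(0)=x$, and $I_{x,T}(z)=\infty$ otherwise.

On the boundary the action need not be the rate function: $A\rightharpoonup2A$ can leave the origin from one molecule but not from none. We therefore record the limiting molecule counts as well, and assume that as $v\to\infty$ along a given sequence,
\begin{equation}\label{e:init}
X^v_0=x^v_0\to x_0\in\RR^d,\qquad vx_0^v\to\bar n\in(\Nn\cup\{\infty\})^d .
\end{equation}
Every bounded sequence of initial data has a subsequence of this kind.

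\begin{definition}\label{d:acc}
A reaction $r$ can be \emph{fired} from $n\in(\Nn\cup\{\infty\})^d$ if $n\ge\cin r$, and it then leads to $n+c^r$. A set $\PP\subseteq\Sp$ is \emph{accessible} if, for every finite $K$, some finite word of reactions can be fired from $\bar n$ and leads to a state with $n_i\ge K$ for all $i\in\PP$. A non-empty $\PP\subseteq\Sp$ is a \emph{siphon} if each reaction with an output in $\PP$ has an input in $\PP$.
\end{definition}

For $z\in D_{0,T}$ let $\PP(z)=\{i:z_i\not\equiv0\}$, and define
\begin{align*}
\II_T(z)&=\begin{cases}I_{x_0,T}(z)&\text{if $\PP(z)$ is accessible},\\ \infty&\text{otherwise},\end{cases}\\
J_T(\rho)&=\inf\{\II_t(z):0<t\le T,\ z\in D_{0,t},\ \|z(t)\|\ge\rho\}.
\end{align*}

\begin{theorem}\label{t:ldp}
Consider any \crn, any rate constants, any $T>0$, and initial data as in \eqref{e:init}.
\begin{enumerate}
\item[(a)] Let $\Gamma\subseteq D_{0,T}$ be such that the events $\{X^v\in\Gamma\}$ are measurable. Then
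\begin{equation}\label{e:lb}
\liminf_{v\to\infty}\frac1v\log\Pb[X^v\in\Gamma]\ge-\inf_{\Gamma^o}\II_T ,
\end{equation}
and if $\Gamma$ is bounded, then
\begin{equation}\label{e:ub}
\limsup_{v\to\infty}\frac1v\log\Pb[X^v\in\Gamma]\le-\inf_{\bar\Gamma}\II_T .
\end{equation}
\item[(b)] For $\rho>\|x_0\|+1$, all limit points of $v^{-1}\log\Pb[\sigma_\rho\le T]$ lie in $[-J_T(\rho+1),-J_T(\rho-1)]$.
\item[(c)] The following are equivalent:
\begin{enumerate}
\item[(i)] $J_T(\rho)\to\infty$ as $\rho\to\infty$;
\item[(ii)] $v^{-1}\log\Pb[\sigma_\infty\le T]\to-\infty$, and $X^v$ satisfies an \ldp\ in $D_{0,T}$ at speed $v$ with a good rate function.
\end{enumerate}
In that case $\II_T$ is a good rate function and \eqref{e:ub} holds without the boundedness assumption.
\end{enumerate}
\end{theorem}

\begin{remark}\label{r:void}
If no siphon is contained in $\{i:(x_0)_i=0\}$, then every set is accessible, whatever $\bar n$ is (Lemma~\ref{l:cover}). Then $\II_T=I_{x_0,T}$, and by passing to subsequences the second limit in \eqref{e:init} can be dropped. This covers all strictly positive $x_0$. It also covers \cite[Thm.~1.6]{ADE}, since Assumption~1(b) of that paper excludes siphons, while its Lemma~2.1 and part (b) above give condition (i).
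\end{remark}

\begin{example}
Start the network
\[
G\rightharpoonup A,\qquad G\rightharpoonup B,\qquad \emptyset\leftharpoonup A\rightharpoonup2A,\qquad\emptyset\leftharpoonup B\rightharpoonup2B
\]
from one molecule of $G$. The sets $\{A\}$ and $\{B\}$ are accessible, but $\{A,B\}$ is not. A piecewise linear path that makes an excursion along the $A$-axis and then one along the $B$-axis has finite action, and each of its points is a limit of reachable states. Nevertheless its rate is infinite. With two molecules of $G$ it is finite. So the constraint in $\II_T$ cannot be expressed by restricting the state space.
\end{example}

\subsection{Topological stability and endotactic networks}

We next give a condition on the network alone that implies (i).

\begin{definition}\label{d:endo}
Given $w\in\Rr^d$, a reaction $r$ is \emph{$w$-explosive} if $\ip w{c^r}>0$ and \emph{$w$-dissipative} if $\ip w{c^r}<0$. It is \emph{$w$-controlled} if it is not $w$-explosive, or if some $w$-dissipative $r'$ has $\ip w{\cin{r'}}>\ip w{\cin r}$. A \crn\ is
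\begin{enumerate}
\item[(a)] \emph{endotactic} \cite{CNP} if every reaction is $w$-controlled for every $w$;
\item[(b)] \emph{quasi-endotactic} if, for every $w$ with $\max_iw_i>0$, every reaction of order at least two with $\ip w{\cin r}\ge\max_iw_i$ is $w$-controlled.
\end{enumerate}
\end{definition}

\begin{remark}\label{r:class}
The strongly endotactic networks of \cite{GMS,ADE} are endotactic. More usefully, a reaction lying on a directed cycle of complexes is $w$-controlled for all $w$: if it raises $\ip w\cdot$, follow the cycle to the next reaction that lowers it. Hence weakly reversible networks, in which every reaction lies on a cycle, are endotactic. A network is quasi-endotactic as soon as \emph{every reaction of order at least two lies on a directed cycle}. Adding reactions of order zero or one, with arbitrary products, keeps a network quasi-endotactic.
\end{remark}

\begin{theorem}\label{t:endo}
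Let the \crn\ be quasi-endotactic. For all rate constants and all $T>0$ there is $c>0$ such that, for any initial data \eqref{e:init}, $J_T(\rho)\ge c\rho$ for all large $\rho$. Consequently $X^v$ satisfies the \ldp\ in $D_{0,T}$ at speed $v$ with the good rate function $\II_T$.
\end{theorem}

\begin{example}
The network $2A\rightleftharpoons3A$, $3A+B\rightleftharpoons4B$ is covered by Theorem~\ref{t:endo}, and so is any extension of it by inflows, degradations or first order catalysis. It has the siphon $\{B\}$, and it is not strongly endotactic, since for $w=(1,1)$ no reaction with a $w$-maximal input complex is dissipative. Reactions of order two cannot be added freely, as the blow-up of $2A\rightharpoonup3A$ shows.
\end{example}

\subsection{Quasi-potential and exit times}

Wentzell--Freidlin theory requires control over times that are exponential in $v$. The \emph{quasi-potential} is
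\[
\mathcal V(x,y)=\inf\{I_{x,t}(z):t>0,\ z(t)=y\}.
\]
Let $\mathbb S$ be the linear span of the reaction vectors, and put
\[
\ZZ=\bigcup_{\PP\ \text{siphon}}\Big(\mathbb S+\{y\in\RR^d:y_i=0\text{ for }i\in\PP\}\Big).
\]
This finite union of polyhedral cones is closed. A point lies outside $\ZZ$ when its stoichiometric class meets no siphon face. Without siphons $\ZZ$ is empty. If each siphon contains the support of a nonzero nonnegative vector orthogonal to $\mathbb S$, as in the persistence criterion of \cite{ADS}, then $\ZZ$ contains no strictly positive point.

\begin{theorem}\label{t:wf}
Let the \crn\ be endotactic. There is $c>0$ such that (a) and (b) hold for every compact $K\subset\RR^d\setminus\ZZ$ and all $\rho\ge\rho_0(K)$.
\begin{enumerate}
\item[(a)] $\mathcal V(x,y)\ge c\rho\log\rho$ whenever $x\in K$ and $\|y\|\ge\rho$.
\item[(b)] For every $\beta\ge0$,
\[
\limsup_{v\to\infty}\frac1v\log\sup_{x\in K\cap(v^{-1}\Nn)^d}\Pb_x\big[\sigma_\rho\le e^{\beta v}\big]\le\beta-c\rho\log\rho .
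\]
\item[(c)] Suppose also that there is no siphon and that $\mathbb S=\Rr^d$. Then Assumption~1 of \cite{ADE} holds. That is, a strictly positive state can be reached from $0$, and there are $b<\infty$, a non-decreasing function $v'$ and a continuous $U>0$ with compact level sets such that
\[
(\Lv U^v)(x)\le e^{bv}\qquad\text{for }x\in(v^{-1}\Nn)^d,\ v>v'(\|x\|).
\]
\end{enumerate}
\end{theorem}

The asymptotics for exit times, exit points and cycles in \cite[Thm.~1.15]{ADE} are stated under that Assumption~1 together with hypotheses on the domain and its attractors, which already include $\mathbb S=\Rr^d$. By (c) they apply to every endotactic network without siphons. The order $\rho\log\rho$ in (a) is attained by $\emptyset\rightleftharpoons A$. The next example shows that (b) can fail for compact sets that meet $\ZZ$.

\begin{example}\label{x:fail}
Consider
\[
2G\rightharpoonup G+A+B\rightharpoonup2B\rightharpoonup2G+A .
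\]
Each complex contains exactly two molecules from $\{G,B\}$. Up to a constant, $\ip w\cdot$ therefore acts on complexes as $(w_A,w_B-w_G)$ acts on those of $\emptyset\rightharpoonup A+B\rightharpoonup2B\rightharpoonup A$. The latter network is strongly endotactic \cite[Example~1.1]{ADE}, so ours is endotactic. Starting from two molecules of $G$, the three reactions must fire in cyclic order. Each round gains one $A$ and takes mean time $O(v^2)$. Hence $\mathbb E[\sigma_\rho]=O(v^3)$ for every fixed $\rho$.
\end{example}

We do not know whether (b) holds near $\ZZ$ for all weakly reversible networks.

\section{Proof of Theorem~\ref{t:ldp}}

We begin with the combinatorics of accessibility. Part (a) of the first lemma is a form of the coverability argument of Karp and Miller \cite{KM}. We repeatedly use that a word which can be fired from $n$ can be fired from any $n'\ge n$.

\begin{lemma}\label{l:cover}
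\emph{(a)} There is $K_0<\infty$ with the following property. If a finite word fired from $\bar n$ brings each species of $\PP$ to a count of at least $K_0$, possibly at different moments, then $\PP$ is accessible.

\emph{(b)} If no siphon is contained in $\{i:\bar n_i<\infty\}$, then $\Sp$ is accessible.
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the closure, in the compact space $(\Nn\cup\{\infty\})^d$, of the set of states reachable from $\bar n$. It is stable under firing. Writing $\Omega(n)=\{i:n_i=\infty\}$, any subset of $\Omega(n)$ with $n\in\mathcal N$ is accessible.

(a) Call $n$ \emph{good} if for each $K$ some word fired from $n$ brings every species of $\PP$ to a count of at least $K$ at some moment. There are finitely many sets $\PP$, so it is enough to show that $\PP$ is accessible when $\bar n$ is good. Choose a good $n\in\mathcal N$ with $\Omega(n)$ maximal, and suppose that $\PP\not\subseteq\Omega(n)$. Along the $K$-th word, let $n_K$ be the first state at which a coordinate outside $\Omega(n)$ is at least $K$. A subsequence of $(n_K)$ converges to some $n'\in\mathcal N$ with $\Omega(n')\supsetneq\Omega(n)$, and $n'\ge n_K$ eventually along it. The rest of the $K$-th word can then be fired from $n'$, and it still brings each species of $\PP\setminus\Omega(n)$ to a count of at least $K$. So $n'$ is good, a contradiction.

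(b) Choose $n\in\mathcal N$ with $\Omega(n)$ maximal. If $\Sp\setminus\Omega(n)$ is not empty, it is not a siphon, so some reaction has an output in it and no input in it. Firing that reaction repeatedly and passing to the limit enlarges $\Omega(n)$, a contradiction.
\end{proof}

For a step function $\theta$ equal to $\theta_j$ on $(t_{j-1},t_j]$, where $0=t_0<\dots<t_N=T$, let
\[
\Theta(z,\theta)=\sum_j\ip{\theta_j}{z(t_j)-z(t_{j-1})}-\int_0^TH(z(t),\theta(t))\dd t .
\]
This is continuous in $z\in D_{0,T}$. Set $A_\rho=1+\sup_{\|x\|\le\rho}\sum_r\lambda_r(x)$. The next two lemmas, apart from the accessibility constraint, are standard.

\begin{lemma}\label{l:upper}
The function $\II_T$ is lower semicontinuous, and $\{z:\II_T(z)\le\alpha,\ \|z\|_T\le\rho\}$ is compact for finite $\alpha,\rho$. For every $z\in D_{0,T}$,
\begin{equation}\label{e:locub}
\lim_{\delta\to0}\limsup_{v\to\infty}\frac1v\log\Pb[\|X^v-z\|_T<\delta]\le-\II_T(z).
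\end{equation}
\end{lemma}

\begin{proof}
We claim that $I_{z(0),T}(z)=\sup_\theta\Theta(z,\theta)$. Let $\|z\|_T\le\rho$ and take disjoint intervals $(s_j,s_j']$ of total length $\eta$. Choosing $\theta$ to be $\kappa>0$ times the sign vector of the increment on each interval, and zero elsewhere, gives
\begin{equation}\label{e:ac}
\kappa\sum_j\|z(s_j')-z(s_j)\|\le\sup_\theta\Theta(z,\theta)+A_\rho e^{2M\kappa}\eta .
\end{equation}
So the supremum is infinite unless $z$ is absolutely continuous. In that case it is at most $I_{z(0),T}(z)$ by \eqref{e:L}, and by dominated convergence it may be taken over all bounded measurable $\theta$. Choose at each time the best of the first $n$ terms of a dense sequence in $\Rr^d$ starting with $0$. Monotone convergence as $n\to\infty$ proves the claim.

Thus $I_{x_0,T}$ is lower semicontinuous. So is $\II_T$, because $\PP(\tilde z)\supseteq\PP(z)$ for $\tilde z$ near $z$ and subsets of accessible sets are accessible. Compactness follows from \eqref{e:ac} and the Arzel\`a--Ascoli theorem.

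The bound \eqref{e:locub} is trivial if $z(0)\ne x_0$. Suppose $\PP(z)$ is not accessible. For large $v$ we have $vx^v_0\le\bar n$, so every word performed by $X^v$ can be fired from $\bar n$. For small $\delta$ and large $v$, on $\{\|X^v-z\|_T<\delta\}$ each species of $\PP(z)$ reaches a count of at least $K_0$. By Lemma~\ref{l:cover}(a) this event has probability zero.

In the remaining case, fix a step function $\theta$. The process
\[
\exp\Big(v\int_0^t\ip{\theta}{{\rm d}X^v}-v\int_0^tH^{(v)}(X^v_s,\theta(s))\dd s\Big),
\]
stopped at $\sigma_\rho$ with $\rho>\|z\|_T+1$, is a martingale of mean one. On $\{\|X^v-z\|_T<\delta\}$ its final value is at least $\exp(v[\Theta(z,\theta)-O(\delta)-o(1)])$. Apply Markov's inequality and optimize over $\theta$.
\end{proof}

Let $X^{v,\rho}_t=X^v_{t\wedge\sigma_\rho}$.

\begin{lemma}\label{l:tight}
Fix $\rho>\|x_0\|$, $0<\alpha<\infty$ and events $F_v$. Suppose that for every continuous $z\in D_{0,T}$ there is $\delta_z>0$ with
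\[
\limsup_{v\to\infty}v^{-1}\log\Pb\big[F_v\cap\{\|X^{v,\rho}-z\|_T<\delta_z\}\big]\le-\alpha .
\]
Then $\limsup_vv^{-1}\log\Pb[F_v]\le-\alpha$.
\end{lemma}

\begin{proof}
The function $\psi(u)=\sup_{s\ge0}\{su-A_\rho(e^s-1)\}$ is non-decreasing and superlinear. Hence the absolutely continuous paths with $\|z(0)\|\le\rho$ and $\int_0^T\psi(\|z'\|/2M)\dd t\le\alpha$ have a compact closure $\mathcal K$. Cover $\mathcal K$ by finitely many balls with centers $z\in\mathcal K$ and radii $\delta_z/2$, and let $\delta$ be the smallest radius.

The jumps of $X^{v,\rho}$ can be coupled to be a subset of those of a Poisson process of rate $vA_\rho$. Cut $[0,T]$ into intervals of equal length $\Delta$, and let $v\xi_j$ be the number of Poisson points in the $j$-th one. By Cram\'er's theorem, the event $\sum_j\Delta\psi(\xi_j/\Delta)\ge\alpha$ has probability at most $e^{-v(\alpha-o(1))}$. Off this event, the polygonal interpolation of $X^{v,\rho}$ on the grid lies in $\mathcal K$ and is within $2M\max_j\xi_j$ of $X^{v,\rho}$. Also $s\xi_j\le\alpha+\Delta A_\rho e^s$ for all $s\ge0$, so $2M\max_j\xi_j<\delta$ once $\Delta$ is small enough. A union bound over the balls concludes the proof.
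\end{proof}

For the lower bound we count escape trajectories directly, as in \cite{AAPR}, and move the path off the boundary by a convex combination, as in \cite{PR}. No escape hypothesis is needed, because the escape direction is extracted from the path itself.

\begin{lemma}\label{l:lower}
For every $z\in D_{0,T}$ and $\delta>0$,
\[
\liminf_{v\to\infty}v^{-1}\log\Pb[\|X^v-z\|_T<\delta]\ge-\II_T(z).
\]
\end{lemma}

\begin{proof}
Assume $\II_T(z)<\infty$ and write $\PP=\PP(z)$. For almost every $t$ let $q(t)$ be the unique minimizer in \eqref{e:L} at $(z(t),z'(t))$. It is measurable, and $q_r$ and $q_r\log q_r$ are integrable because $\lambda_r(z)$ is bounded. Let $\R_*=\{r:\int_0^Tq_r>0\}$. The inputs of these reactions lie in $\PP$, since $q_r=0$ where $\lambda_r(z)=0$. So do their outputs, since $0=z_i'=\sum_{r\in\R_*}q_r(\cout r)_i$ for $i\notin\PP$.

Let $\PP_0=\{i\in\PP:(x_0)_i=0\}$. For $i\in\PP_0$,
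\[
0<\int_0^Tz_i(t)\dd t=\sum_{r\in\R_*}c^r_i\int_0^T(T-t)q_r(t)\dd t .
\]
Rational approximation gives $a\in\Nn^{\R_*}$ such that $u=\sum_ra_rc^r$ has $u_i\ge1$ on $\PP_0$. Note that $u$ vanishes off $\PP$. Fix $\eta\in(0,1)$ so small that $x_*=x_0+\eta u$ is strictly positive on $\PP$. For small $\kappa>0$ put
\[
z_\kappa=(1-\kappa)z+\kappa x_*,\qquad\tilde q=(1-\kappa)q .
\]
Then $z_\kappa'=\sum_r\tilde q_rc^r$, and the coordinates of $z_\kappa$ in $\PP$ are bounded away from zero. Below, $c$ and $C$ are positive constants independent of $v$ and $\kappa$.

\emph{Step 1: reaching $z_\kappa(0)$ in time $\kappa$.} Since $\PP$ is accessible, a fixed word fired from $\bar n$ brings all counts in $\PP$ to at least $M+1+M\|a\|$. For large $v$ it does the same from $vx_0^v$, and each of its jumps has rate at least $cv^{1-M}$. Follow it by $m=\lfloor\kappa\eta v\rfloor$ copies of a block that contains each $r\in\R_*$ exactly $a_r$ times.

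Throughout the $j$-th block, the species in $\PP_0$ have counts at least $M+j$, and those in $\PP\setminus\PP_0$ have counts at least $cv$. So the block can be fired, and each of its jumps has rate at least $cv(j/v)^M$. For large $v$ the whole word has length $N\le C\kappa v$, and the total jump rate along it is at most $Cv$. The probability that $X^v$ performs exactly this word during $[0,\kappa]$ is at least
\[
e^{-Cv\kappa}\,\frac{\kappa^N}{N!}\prod(\text{rates})\ \ge\ e^{-Cv\kappa}\prod\frac{\text{rate}}{Cv}\ \ge\ \exp\big(-Cv\kappa\log(1/\kappa)-o(v)\big),
\]
where the products run over the $N$ jumps. On this event $X^v$ stays within $C\kappa$ of $x_0$ and ends at a deterministic point $x^v_1\to z_\kappa(0)$.

\emph{Step 2: following $z_\kappa$.} Start from $x_1^v$. Under a reference law $\mathbb Q$, let the reactions occur according to independent Poisson processes $N_r$ with intensities $v\tilde q_r(t)$. By the law of large numbers, the event $F=\{\|X^v-z_\kappa\|_T<\delta'\}$ has $\mathbb Q[F]\to1$ for each $\delta'>0$. On $F$ the coordinates off $\PP$ do not move, and for small $\delta'$ the rates $\Lambda^{(v)}_r(X^v)$, $r\in\R_*$, are bounded away from zero. Comparing the densities of the marked jump times gives $\Pb_{x_1^v}[F]\ge\mathbb E_{\mathbb Q}[1_Fe^{v\Xi}]$, where
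\[
\Xi=\frac1v\sum_{r\in\R_*}\int_0^T\log\frac{\Lambda_r^{(v)}(X^v_{t-})}{\tilde q_r(t)}\dd N_r(t)-\sum_{r\in\R}\int_0^T\big(\Lambda^{(v)}_r(X^v_t)-\tilde q_r(t)\big)\dd t .
\]
On $F$, replacing $\Lambda^{(v)}_r(X^v)$ by $\lambda_r(z_\kappa)$ changes the integrands by $O_\kappa(\delta')+o(1)$. Moreover $v^{-1}\int f\dd N_r\to\int f\tilde q_r\dd t$ in $\mathbb Q$-probability for every $f\in L^1(\tilde q_r\dd t)$. Since $F$ increases with $\delta'$, we may let $\delta'\to0$ in the error term, and obtain for every $\delta'>0$
\[
\liminf_{v\to\infty}\frac1v\log\Pb_{x_1^v}[F]\ge-\sum_r\int_0^Th(\tilde q_r|\lambda_r(z_\kappa))\dd t .
\]

\emph{Step 3: letting $\kappa\to0$.} As $z_\kappa\ge(1-\kappa)z$, we have $\lambda_r(z_\kappa)\ge(1-\kappa)^M\lambda_r(z)$. Hence
\[
h(\tilde q_r|\lambda_r(z_\kappa))\le(1-\kappa)h(q_r|\lambda_r(z))+M|\log(1-\kappa)|\,q_r+\lambda_r(z_\kappa)-(1-\kappa)\lambda_r(z),
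\]
so the cost in Step 2 is at most $\II_T(z)+o(1)$ as $\kappa\to0$. Join the two steps by the Markov property at time $\kappa$. Since $z$ is uniformly continuous, the resulting path is within $\delta$ of $z$ on $[0,T]$ when $\kappa$ and $\delta'$ are small. Letting $\kappa\to0$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ldp}]
(a) Lemma~\ref{l:lower} gives \eqref{e:lb}. If $\Gamma$ is bounded, take $\rho$ so large that $X^v=X^{v,\rho}$ on $F_v=\{X^v\in\Gamma\}$, and take $0<\alpha<\inf_{\bar\Gamma}\II_T$ (if the infimum is zero there is nothing to prove). The hypothesis of Lemma~\ref{l:tight} holds by \eqref{e:locub} for $z\in\bar\Gamma$, and trivially for $z\notin\bar\Gamma$. This gives \eqref{e:ub}.

(b) The lower bound is Lemma~\ref{l:lower} on $[0,t]$ with $\delta=1$. For the upper bound apply Lemma~\ref{l:tight} to $F_v=\{\sigma_\rho\le T\}$ and $0<\alpha<J_T(\rho-1)$. If $z(0)\ne x_0$ or $\|z\|_T<\rho-1$, its hypothesis is trivial. Otherwise let $t>0$ be the first time at which $\|z(t)\|=\rho-1$. On $\{\|X^{v,\rho}-z\|_T<\delta\}$ with $\delta<1$ we have $\sigma_\rho>t$. So \eqref{e:locub} applies on $[0,t]$, where $\II_t(z)\ge J_T(\rho-1)$.

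(c) Assume (i). The level sets of $\II_T$ are bounded, hence compact by Lemma~\ref{l:upper}. By (b), explosion before $T$ has superexponentially small probability. For general $\Gamma$ use
\[
\Pb[X^v\in\Gamma]\le\Pb[X^v\in\Gamma,\ \|X^v\|_T<\rho]+\Pb[\sigma_\rho\le T],
\]
apply (a) and (b), and let $\rho\to\infty$. Conversely, assume (ii). The infimum of a good rate function over the closed set $\{\|z\|_T\ge\rho\}$ tends to infinity with $\rho$. Hence $\limsup_vv^{-1}\log\Pb[\sigma_\rho\le T]\to-\infty$, and (b) gives (i).
\end{proof}

\section{The stability of endotactic networks}

\subsection{Outline of the stability proof}

The Lyapunov function of \cite{ADE} has gradient $\log x$. We use instead a maximum $V_\rho$ of finitely many affine functions, whose slope $w$ at $x$ approximates $\log x/\log\rho$. The approximation is so accurate that a strict inequality $\ip w{\cin{r'}}>\ip w{\cin r}$ forces $\lambda_{r'}(x)\gg\lambda_r(x)$. Controlled reactions are then outweighed by dissipative ones, while reactions with $\ip w{c^r}=0$ do not contribute to $H(x,w)$ at all. This idea is due to \cite{OAI}, where it is applied to the \ode\ inside the open orthant. Paths of finite action can reach the boundary, so we need estimates on the closed orthant. We also need them for $H$ rather than for the drift, and with lower bounds on $V_\rho$.

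Such estimates bound the action as follows. Let $V$ be a maximum of finitely many affine functions, and call one of them \emph{active} at $x$ if it attains the maximum there. If $z$ is absolutely continuous, then for almost every $t$, every slope $w$ active at $z(t)$ and every $\theta>0$,
\begin{equation}\label{e:fenchel}
\theta\,\frac{\rm d}{{\rm d}t}V(z(t))=\ip{\theta w}{z'(t)}\le L(z(t),z'(t))+H(z(t),\theta w).
\end{equation}
The equality holds because $V\circ z$ minus the active function along $z$ has a minimum at $t$.

\subsection{An approximation lemma}

A \emph{label} is a pair $(w,f)$ of a slope $w\in\Rr^d$ and a nonnegative function $f$ of $\rho>1$. Its value at $(\rho,x)$ is $\ip wx-f(\rho)$. A sequence $(\rho_n,x_n)$ with $x_n\in\RR^d$ has \emph{exponent} $p\in[-\infty,\infty)^d$ if $\rho_n\to\infty$ and $\log(x_n)_i/\log\rho_n\to p_i$ for each $i$, where $\log0=-\infty$. Write $\one=(1,\dots,1)$.

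For $p\in[a,b]^d$, the following is the affine approximation lemma of \cite[\S2]{OAI}, up to signs. We need it for all $p\le b\one$, so we give a proof. It follows the same inductive scheme.

\begin{lemma}\label{l:affine}
Let $a<b$ and let $E:[a,b]^d\to(0,\infty)$ be any function. There is a finite family of labels with slopes in $[a,b]^d$, containing the base label $(a\one,0)$, with the following property. If a label $(w,f)$ is active at every term of a sequence with exponent $p\in[-\infty,b]^d$, then
\[
|(p_i\vee a)-w_i|<E(w)\qquad\text{for all }i .
\]
\end{lemma}

\begin{proof}
We use induction on $d$. For $d=0$ take the single label with $f=0$.

\emph{Construction.} Fix $t\in(a,b]$ and set $s_{d+1}=a$. We choose numbers $a<s_d<\dots<s_1<t$ successively. Suppose that $s_{k+1}$ has been chosen. For each $Q\subseteq\{1,\dots,d\}$ with $|Q|=k$, apply the induction hypothesis to the cube $[a,s_{k+1}]^{Q^c}$ and the function $w'\mapsto E(t\one_Q,w')$; for $k=d$ this is the case of dimension zero. This yields finitely many \emph{residual} labels $(w',f')$. Choose $s_k\in(s_{k+1},t)$ so that
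\begin{equation}\label{e:sk}
t-s_k<E(t\one_Q,w')\qquad\text{for all these $Q$ and $w'$}.
\end{equation}
The labels of \emph{level} $t$ are, for $1\le k\le d$ and all such $Q$ and $(w',f')$,
\[
w=(t\one_Q,w'),\qquad f(\rho)=f'(\rho)+\sum_{l=1}^k\rho^{s_l}.
\]
The one with $k=d$ is the \emph{top} label of level $t$. Put $\delta_t=t-s_1$. Level $a$ consists of the base label alone, and we put $\delta_a=E(a\one)$.

The intervals $(t-\delta_t,t+\delta_t)$, $t\in[a,b]$, cover $[a,b]$. Choose a minimal finite subcover and let $\mathcal T$ be its set of centers. Then $a\in\mathcal T$, because no other interval contains $a$. Our family consists of all labels with level in $\mathcal T$.

\emph{Verification.} Let $(w,f)$, of level $t$, be active along a sequence with exponent $p$. We drop the index $n$, and all inequalities below are for large $n$.

First, $\bar p:=\max_ip_i<t+\delta_t$. Otherwise $\bar p\in(a,b]$ lies in the interval of some $t'\in\mathcal T$, whose right end exceeds $t+\delta_t$. By minimality neither interval contains the other, so $t'>t$. The top label of level $t'$ then exceeds $(w,f)$ in value by at least
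\[
(t'-t)\max_ix_i-d\rho^{\,t'-\delta_{t'}}>0,
\]
a contradiction. For $t=a$ this finishes the proof. Let $t>a$, and let $Q$, $k$ and $(w',f')$ be the data of $(w,f)$.

Second, $p_j\le s_{k+1}$ for $j\notin Q$. Otherwise the top label of level $t$ exceeds $(w,f)$ by at least $(t-s_{k+1})x_j-d\rho^{s_{k+1}}>0$.

Third, $p_i\ge s_k$ for $i\in Q$. Otherwise consider the label with slope $t$ on $Q\setminus\{i\}$, slope $a$ elsewhere, and offset $\sum_{l<k}\rho^{s_l}$. It belongs to our family: for $k>1$ it comes from a residual base label, and for $k=1$ it is the base label. It exceeds $(w,f)$ by at least
\[
\rho^{s_k}-(b-a)\Big(x_i+\sum_{j\notin Q}x_j\Big),
\]
which is positive because $p_i<s_k$ and $p_j\le s_{k+1}<s_k$.

For $i\in Q$ we now have $s_k\le p_i<t+\delta_t\le t+(t-s_k)$, so \eqref{e:sk} gives the required bound. Finally, labels with the same $t$ and $Q$ differ only in their residual parts. Hence $(w',f')$ is active in its own family along the sequence restricted to $Q^c$. The exponents there are at most $s_{k+1}$, and the induction hypothesis gives the bound for $j\notin Q$.
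\end{proof}

\subsection{The dominance of dissipative reactions}

Let $B=(5M)^d$, and let $\mathcal Y$ consist of the input complexes and the coordinate unit vectors. For $w\in[-B,1]^d$ let $g(w)$ be the smallest element of
\[
\{1\}\cup\big(\{\ip w{y'-y}:y,y'\in\mathcal Y\}\cap(0,\infty)\big).
\]
Apply Lemma~\ref{l:affine} with $a=-B$, $b=1$ and $E(w)=g(w)/(8M)$. With the resulting labels $(w^{(j)},f_j)$, define
\[
V_\rho(x)=\max_j\big\{\ip{w^{(j)}}x-f_j(\rho)\big\}.
\]
Any sequence with $\rho_n\to\infty$ and $\|x_n\|\le\rho_n$, with an active label selected at each term, has a subsequence with a constant label and an exponent $p\le\one$. Along it $\lambda_r(x_n)=\rho_n^{\,\pi_r+o(1)}$, where
\[
\pi_r:=\ip p{\cin r}\in[-\infty,M],\qquad 0\cdot(-\infty):=0 .
\]
For $\pi_r=-\infty$ this means decay faster than any power of $\rho_n$.

\begin{lemma}\label{l:size}
For all large $\rho$ and all $x\in\RR^d$,
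\begin{equation}\label{e:size}
\tfrac18\|x\|-\sqrt\rho\le V_\rho(x)\le\|x\| .
\end{equation}
\end{lemma}

\begin{proof}
The upper bound holds because $w^{(j)}\le\one$ and $f_j\ge0$. By Lemma~\ref{l:affine} and $E\le1/8$, for large $\rho$ a label $(w,f)$ active at $\rho^{1/4}\one$ has $w\ge\frac18\one$. Comparison with the base label at that point gives $f(\rho)\le d(B+1)\rho^{1/4}\le\sqrt\rho$. This one label yields the lower bound everywhere.
\end{proof}

\begin{lemma}\label{l:order}
Let a label with slope $w$ be active along a sequence with exponent $p\le\one$, and let $y,y'\in\mathcal Y$ satisfy $\ip w{y'}>\ip wy$. If $\ip py\ge M-B$, or if $p\ge-B\one$, then
\[
\ip p{y'}\ge\ip py+g(w)/2 .
\]
\end{lemma}

\begin{proof}
Let $\tilde p_i=p_i\vee(-B)$. By Lemma~\ref{l:affine}, $\ip{\tilde p}{y'-y}\ge g(w)-2ME(w)\ge g(w)/2$. This settles the case $p=\tilde p$. In the other case $\ip{\tilde p}{y'}>\ip{\tilde p}y\ge\ip py\ge M-B$. If $\tilde p_i=-B$ for some $i$ in the support of $y'$, we would have $\ip{\tilde p}{y'}\le M-1-B$. Hence $\ip p{y'}=\ip{\tilde p}{y'}$, and the claim follows.
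\end{proof}

\begin{proposition}\label{p:linear}
Let the \crn\ be quasi-endotactic. There is $C<\infty$ such that, for all large $\rho$, all $x\in\RR^d$ with $\|x\|\le\rho$ and all slopes $w$ active at $x$,
\[
H(x,w)\le C(\sqrt\rho+\|x\|).
\]
\end{proposition}

\begin{proof}
Otherwise $H(x_n,w)/(\sqrt{\rho_n}+\|x_n\|)\to\infty$ along a sequence with exponent $p\le\one$ and a fixed active label. Only $w$-explosive reactions contribute positively to $H(x_n,w)$. Let $r$ be one of them. If it has order at most one, or if $\pi_r<1/2$, then $\lambda_r(x_n)=O(\sqrt{\rho_n}+\|x_n\|)$.

Suppose that $r$ has order at least two and $\pi_r\ge1/2$. Then $\max_ip_i\ge1/(2M)$, so $\max_iw_i>0$. If $\ip w{\cin r}<w_i$ for some $i$, Lemma~\ref{l:order} with $y'$ the $i$-th unit vector gives $\lambda_r(x_n)=o(\|x_n\|)$. If not, $r$ is $w$-controlled, and Lemma~\ref{l:order} gives a $w$-dissipative $r'$ with $\lambda_r(x_n)=o(\lambda_{r'}(x_n))$.

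The terms of this last kind are eventually outweighed by the negative terms of $H(x_n,w)$. Thus $H(x_n,w)\le O(\sqrt{\rho_n}+\|x_n\|)$, a contradiction.
\end{proof}

Over long times we need a strict inequality. Near the boundary it is supplied by a reaction that produces the missing species. Fix $\epsilon>0$ such that
\begin{equation}\label{e:eps}
\epsilon\,|\ip{w^{(j)}}{c^r}|<g(w^{(j)})/2\qquad\text{for all $j$ and $r$}.
\end{equation}

\begin{proposition}\label{p:strict}
Let the \crn\ be endotactic and let $\delta>0$. For all large $\rho$ the following holds. If $x\in\RR^d$, $\|x\|\le\rho$, $\dist(x,\ZZ)\ge\delta$, and $w\notin\mathbb S^\perp$ is a slope active at $x$, then
\[
H\big(x,(\epsilon\log\rho)\,w\big)<0 .
\]
\end{proposition}

\begin{proof}
Otherwise the conclusion fails along a sequence with exponent $p\le\one$ and a fixed active label. Along it
\[
H\big(x_n,(\epsilon\log\rho_n)w\big)=\sum_r\lambda_r(x_n)\big(\rho_n^{\,\epsilon\ip w{c^r}}-1\big).
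\]
By \eqref{e:eps} this sum is eventually negative, which is a contradiction, once we show that:
\begin{enumerate}
\item[(1)] some $w$-dissipative reaction has finite $\pi_r$;
\item[(2)] for each $w$-explosive $r$ there is a $w$-dissipative $r'$ with finite $\pi_{r'}\ge\pi_r+g(w)/2$.
\end{enumerate}

Suppose first that $p\ge-B\one$. All $\pi_r$ are finite, and (2) follows from Definition~\ref{d:endo} and Lemma~\ref{l:order}. As $w\notin\mathbb S^\perp$, some reaction is dissipative or explosive, so (1) holds too.

Suppose next that some $p_i<-B$. Let $\beta_l=(5M)^l$. The other $d-1$ coordinates of $p$ cannot occupy all the $d$ intervals $[-\beta_{l+1},-\beta_l)$, $0\le l<d$. Fix $l$ for which the interval contains no coordinate of $p$, and let $\PP=\{i:p_i<-\beta_{l+1}\}$. This set is not empty, and $\sum_{i\in\PP}(x_n)_i\to0$. Since $\dist(x_n,\ZZ)\ge\delta$, it is not a siphon. So some reaction $r_0$ has an output in $\PP$ and no input in $\PP$.

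By Lemma~\ref{l:affine}, $w_i\le1-\beta_{l+1}$ on $\PP$ and $w_i\ge-\beta_l-1\ge-2\beta_l$ off $\PP$. Also $w\le\one$. Therefore
\[
\ip w{c^{r_0}}\le(M-\beta_{l+1})+2M\beta_l<0,\qquad\pi_{r_0}\ge-M\beta_l\ge-B/5 .
\]
This proves (1). For an explosive $r$ with $\pi_r\ge M-B$, claim (2) follows from Lemma~\ref{l:order} as before. If $\pi_r<M-B$, take $r'=r_0$, noting that $M-B+1\le-B/5$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:endo}}

Take $\rho$ large and let $W=V_\rho+2\sqrt\rho$. By \eqref{e:size}, $\sqrt\rho+\|x\|\le8W(x)$. The function $H(x,\cdot)$ is convex and vanishes at $0$, so Proposition~\ref{p:linear} gives
\[
H(x,\theta w)\le\theta H(x,w)\le8C\theta\,W(x)
\]
for $0<\theta\le1$, $\|x\|\le\rho$ and $w$ active at $x$. Let $z$ be an absolutely continuous path from $x_0$ that first reaches norm $\rho$ at a time $t\le T$. Applying \eqref{e:fenchel} with $\theta=e^{-8Cs}$ gives
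\[
\frac{\rm d}{{\rm d}s}\Big[e^{-8Cs}W(z(s))\Big]\le L(z(s),z'(s))\qquad\text{for a.e. }s\le t .
\]
Integrating and using \eqref{e:size},
\[
I_{x_0,t}(z)\ge\tfrac18e^{-8CT}\rho-\|x_0\|-2\sqrt\rho .
\]
Since $L\ge0$ and $\II_t\ge I_{x_0,t}$, it follows that $J_T(\rho)\ge e^{-8CT}\rho/10$ for large $\rho$. Theorem~\ref{t:ldp}(c) gives the \ldp.\qed

\begin{remark}
Solutions of the \ode\ have zero action, so this proof shows that they are global for quasi-endotactic networks. The proof also allows weights on the species, in the spirit of \cite{ADE2}. Fix $a\in(0,1]^d$ and replace each $c^r$ in Definition~\ref{d:endo} by $(a_ic^r_i)_i$. One then uses $V_\rho(a_1x_1,\dots,a_dx_d)$. Exponents are unchanged, the slopes become $(a_iw_i)_i$, and $1/8$ in \eqref{e:size} becomes $\min_ia_i/8$.
\end{remark}

\section{Proof of Theorem~\ref{t:wf}}

Let $\gamma=\max_{x\in K}\|x\|$ and fix $\delta>0$ with $\dist(K,\ZZ)\ge\delta$. For large $\rho$ set $\theta=\epsilon\log\rho$ and
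\[
D=\{x\in\RR^d:\|x\|\le\rho,\ \dist(x,\ZZ)\ge\delta\}.
\]
The distance to $\ZZ$ is invariant under translations by $\mathbb S$. So both $X^v$ and paths of finite action, started in $K$, remain in the compact set $D$ as long as their norm is below $\rho$. We take $c=\epsilon/10$, and $\rho$ so large that $\rho/8-\sqrt\rho-\gamma\ge\rho/10$.

\begin{proof}[Proof of (a)]
For every slope $w$ active at $x\in D$ we have $H(x,\theta w)\le0$. Indeed, this quantity is zero if $w\in\mathbb S^\perp$, and otherwise Proposition~\ref{p:strict} applies. Integrate \eqref{e:fenchel} until the path first has norm $\rho$. By \eqref{e:size} its action is at least $\theta(\rho/8-\sqrt\rho-\gamma)\ge c\rho\log\rho$.
\end{proof}

\begin{proof}[Proof of (b)]
We sum exponentials over the labels, as is done at fixed volume in \cite{CC}. Let $\ell_j(x)=\theta(\ip{w^{(j)}}x-f_j(\rho))$, $\ell=\max_j\ell_j=\theta V_\rho$ and $\Phi=\sum_je^{v\ell_j}$. Then
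\begin{equation}\label{e:Phi}
(\Lv\Phi)(x)=v\sum_je^{v\ell_j(x)}H^{(v)}(x,\theta w^{(j)}).
\end{equation}
By Proposition~\ref{p:strict} and compactness there is $\eta>0$ such that $H(x,\theta w^{(j)})\le-2\eta$ whenever $x\in D$, $w^{(j)}\notin\mathbb S^\perp$ and $\ell_j(x)\ge\ell(x)-\eta$. For large $v$ the corresponding terms of \eqref{e:Phi} are at most $-\eta ve^{v\ell_j(x)}$. The terms with $w^{(j)}\in\mathbb S^\perp$ vanish. The remaining terms add up to at most $Cve^{v(\ell(x)-\eta)}$, with $C$ independent of $v$ and $x$.

Let $x\in D\cap(X_0^v+\mathbb S)$. If some slope active at $x$ is not in $\mathbb S^\perp$, then $(\Lv\Phi)(x)\le0$ for large $v$. Otherwise $\ell(x)=\ell_j(X^v_0)\le\theta\gamma$ for an active $j$. In both cases $(\Lv\Phi)(x)\le e^{v\theta\gamma}$ for large $v$, uniformly in $x$ and in $X_0^v\in K$. Let $N$ be the number of labels. Dynkin's formula and \eqref{e:size} give
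\[
e^{v\theta(\rho/8-\sqrt\rho)}\,\Pb[\sigma_\rho\le t]\le\mathbb E\big[\Phi(X^v_{t\wedge\sigma_\rho})\big]\le(N+t)e^{v\theta\gamma}.
\]
Taking $t=e^{\beta v}$ proves (b).
\end{proof}

\begin{proof}[Proof of (c)]
Lemma~\ref{l:cover}(b) with $\bar n=0$ shows that a strictly positive state can be reached from $0$. To build $U$ we glue the functions $V_\rho$ along the scales $\rho_k=2^k$, $k\ge k_0$, with $k_0$ large.

By \eqref{e:size}, the compact set
\[
D_k=\{x\in\RR^d:\rho_k/1000\le V_{\rho_k}(x)\le\rho_k/10\}
\]
lies in $\{\|x\|\le\rho_k\}$. A slope $w$ active at $x\in D_k$ is nonzero because $V_{\rho_k}(x)>0$. As $\ZZ=\emptyset$ and $\mathbb S^\perp=\{0\}$, Proposition~\ref{p:strict} and the convexity of $H(x,\cdot)$ give $H(x,w)<0$. By compactness, $H(x,w)<0$ also for all slopes active within a small fixed distance of $x\in D_k$. Mollifying $V_{\rho_k}$ on a smaller scale and using convexity again, we obtain a smooth $G_k$ with
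\[
|G_k-V_{\rho_k}|\le1,\qquad H(x,\nabla G_k(x))<0\quad\text{on }D_k .
\]
Choose a $C^1$ function $\varphi_k$ that vanishes on $(-\infty,\rho_k/500]$, has $0<\varphi_k'\le1$ on $(\rho_k/500,\rho_k/15)$, and equals $\rho_k/30$ on $[\rho_k/15,\infty)$. Put
\[
G=\sum_{k\ge k_0}k^{-2}\,\varphi_k\circ G_k .
\]
By \eqref{e:size} the sum is locally finite on $\RR^d$, and $G(x)\ge\rho_k/(30k^2)$ for $\|x\|\ge\rho_k$. So $G$ has compact level sets.

If $\varphi_k'(G_k(x))>0$, then $x\in D_k$. Again by \eqref{e:size}, $\varphi_k'(G_k(x))>0$ whenever $\rho_k/40\le\|x\|\le\rho_k/20$, and these shells cover $\{\|x\|\ge\rho_*\}$ for $\rho_*=\rho_{k_0}/40$. Since $\sum_{k\ge k_0}k^{-2}<1$ and $H(x,0)=0$, convexity yields
\[
H(x,\nabla G(x))\le\sum_{k\ge k_0}k^{-2}\varphi_k'(G_k(x))\,H(x,\nabla G_k(x))<0\qquad\text{for }\|x\|\ge\rho_* .
\]

Let $U=e^G$. As $G$ is $C^1$, the difference $(\Lv U^v)/(vU^v)-H(\cdot,\nabla G)$ tends to zero uniformly on bounded subsets of the lattice. So for each $\rho$ there is $v'(\rho)$, which we may take non-decreasing, such that $\Lv U^v\le0$ on $\{\rho_*\le\|x\|\le\rho\}$ for $v>v'(\rho)$. On $\{\|x\|\le\rho_*\}$ we have $\Lv U^v\le e^{bv}$ for all large $v$, with $b=1+\max_{\|x\|\le\rho_*}G(x)$. Increasing $v'$ by a constant completes the proof.
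\end{proof}

\end{document}
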